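\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Gaussian measure and covering radius]{A short proof of the Gaussian bound on the maximal covering radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Banaszczyk and Szarek, Szusterman bounded the maximal covering radius $\alpha(B_2^n,K)$ of a closed convex set $K$ by a function of its Gaussian measure. The bound is independent of $n$, needs no symmetry, and is sharp for measures up to $\frac12$. We give a short proof of the full theorem. The extremal problem for planar cones, which occupies most of the original proof, is replaced by a pairing of level sets. The only non-elementary tool is Ehrhard's inequality.
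\end{abstract}

\maketitle

\section{Introduction}

In a vector balancing problem, one looks for signs which make the sum of some given vectors small. For convex sets $U,V\subset\R^n$ with the origin in their interiors, let $\beta(U,V)$ be the infimum of those $r>0$ for which any $u_1,\dots,u_n\in U$ admit signs with $\pm u_1\pm\dots\pm u_n\in rV$. Write $B_2^n$ for the Euclidean unit ball and $\gamma_n$ for the standard Gaussian measure on $\R^n$. Banaszczyk \cite{Ban98} showed that $\beta(B_2^n,V)\le 5$ for every convex body $V$ with $\gamma_n(V)\ge\frac12$.

This note concerns the corresponding problem for lattices. Let $L\subset\R^n$ be a lattice of full rank, and let $K$ be a closed convex set with non-empty interior. The covering radius and the last successive minimum are
\begin{align*}
\mu(L,K)&=\inf\{r>0: L+rK=\R^n\},\\
\lambda_n(L,B_2^n)&=\min\{r>0:\operatorname{Span}(L\cap rB_2^n)=\R^n\}.
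\end{align*}
Both are $1$-homogeneous in $L$. The maximal covering radius of $K$ is
$$\alpha(B_2^n,K)=\sup_L\frac{\mu(L,K)}{\lambda_n(L,B_2^n)},$$
and it is at most $\beta(B_2^n,K)$ when the latter is defined (see \cite{BS97}).

Set $\Phi(x)=\gamma_1((-\infty,x])$ and $\Psi(r)=\gamma_1([-r,r])$. Banaszczyk and Szarek \cite{BS97} proved that $\alpha(B_2^n,K)\le(2\Psi^{-1}(\frac12))^{-1}$ if $\gamma_n(K)\ge\frac12$. The main theorem of \cite{Sz24} extends this to every positive measure.

\begin{thm}[Szusterman]
\label{thm:main}
For every $n\ge1$ and every closed convex set $K\subset\R^n$ with $\gamma_n(K)>0$,
$$\alpha(B_2^n,K)\le f(\gamma_n(K)),\qquad\text{where}\quad f(p)=\frac{1}{2\Psi^{-1}(\min\{p,\frac12\})}.$$
\end{thm}

For $\gamma_n(K)\le\frac12$, symmetric slabs give equality \cite[\S2]{Sz24}.

Both \cite{BS97} and \cite{Sz24} argue by induction on the dimension, and use Ehrhard's inequality to pass to a convex set in the plane. At measure $\frac12$ the resulting planar problem is easy. Below $\frac12$, Szusterman encloses the planar set in a cone, symmetrizes the cone, and maximizes the Gaussian measure over a one-parameter family of cones. This last step, which she credits to F.~Nazarov, is the bulk of the proof. It requires a formula for the derivative of the measure, a convexity argument on one range of angles, a study of the second derivative at critical points on the other range, and a numerical inequality checked in three cases. We know of no other proof of Theorem \ref{thm:main}. The later note \cite{Sz25} uses planar reductions to simplify the proof of Banaszczyk's balancing theorem, and \cite{LRR} gives Gaussian bounds on covering radii for a different class of lattices. Neither addresses the sharp function $f$.

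We keep the induction of \cite{BS97,Sz24} and replace the whole planar analysis. The measure of $K$ is an integral, over levels $t\in(0,1)$, of the Gaussian measure of the interval of heights at which the section of $K$ has measure greater than $t$. We pair the level $pc$ with the level $1-(1-p)c$, and show that each pair separately obeys the required bound. Adding the lengths of level sets is the classical way to prove one-dimensional inequalities of Pr\'ekopa--Leindler type, an idea which goes back to Henstock and Macbeath \cite{HM53}. Our contribution is this particular pairing and its use here. No result of \cite{BS97} or \cite{Sz24} is assumed.

In \S\ref{section:main} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:sections}, which is proved in \S\ref{section:levels}. The remarks in \S\ref{section:remarks} are not needed for the proof.

\section{Proof of Theorem \ref{thm:main}}
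\label{section:main}

We write $|I|$ for the length of an interval $I\subset\R$. The density $\phi$ of $\gamma_1$ is even and decreasing on $[0,\infty)$. Hence $\Psi$ is concave on $[0,\infty)$, and every interval satisfies
\begin{equation}
\label{eq:interval}
\gamma_1(I)\le\Psi(|I|/2),
\end{equation}
with $\Psi(\infty)=1$. For a convex Borel set $K\subset\R^{n-1}\times\R$, $n\ge2$, and for $y\in\R$ and $0<t<1$, put
$$K_y=\{x\in\R^{n-1}:(x,y)\in K\},\qquad g(y)=\gamma_{n-1}(K_y),\qquad I_t=\{y:g(y)>t\}.$$
The inductive step rests on the following version of \cite[Proposition 1]{Sz24}.

\begin{prop}
\label{prop:sections}
Let $K$ be as above, and let $0<p\le\frac12$. Each $I_t$ is an interval, possibly empty. If $|I_p|\le2\Psi^{-1}(p)$, then $\gamma_n(K)\le p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:sections}]
Fix $0<p\le\frac12$ and set $h=\Psi^{-1}(p)$. We prove the following statement by induction on $n$.
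\begin{itemize}
\item[$(*)$] Let $u_1,\dots,u_n\in2hB_2^n$ be linearly independent, and let $a\in\R^n$. Then every closed convex set $K$ with $\gamma_n(K)>p$ meets $a+\Z u_1+\dots+\Z u_n$.
\end{itemize}
For $n=1$, the interval $K$ has length greater than $2h$ by \eqref{eq:interval}, so it meets $a+\Z u_1$.

Let $n\ge2$. After a rotation, $u_1,\dots,u_{n-1}$ span $\R^{n-1}\times\{0\}$, which we identify with $\R^{n-1}$. Write $a+ju_n=(a_j,y_j)$ for $j\in\Z$. The heights $y_j$ form an arithmetic progression whose step is non-zero and at most $2h$ in absolute value. By Proposition \ref{prop:sections}, $I_p$ is an interval of length greater than $2h$, so it contains some $y_j$. Thus $\gamma_{n-1}(K_{y_j})>p$. By the inductive hypothesis, $K_{y_j}$ contains a point $x$ of $a_j+\Z u_1+\dots+\Z u_{n-1}$. The point $(x,y_j)$ proves $(*)$.

Now let $K$ be as in the theorem, take $0<p<\min\{\gamma_n(K),\frac12\}$, and let $L$ be any lattice of full rank. Rescale $L$ so that $\lambda_n(L,B_2^n)=2h$. By $(*)$, $K$ meets every coset of $L$. Hence $L+K=\R^n$, and $\mu(L,K)\le1$. It follows that $\alpha(B_2^n,K)\le(2\Psi^{-1}(p))^{-1}$. Letting $p$ increase to $\min\{\gamma_n(K),\frac12\}$ finishes the proof.
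\end{proof}

\section{Proof of Proposition \ref{prop:sections}}
\label{section:levels}

We use Ehrhard's inequality in its original form \cite[Th\'eor\`eme 3.2]{Eh83}: if $A,B\subset\R^d$ are convex Borel sets of positive measure and $0<\theta<1$, then
$$\Phi^{-1}\big(\gamma_d(\theta A+(1-\theta)B)\big)\ge\theta\,\Phi^{-1}(\gamma_d(A))+(1-\theta)\,\Phi^{-1}(\gamma_d(B)),$$
with $\Phi^{-1}(1)=+\infty$. Since $K$ is convex, $\theta K_y+(1-\theta)K_z\subset K_{\theta y+(1-\theta)z}$. So whenever $g(y),g(z)>0$,
\begin{equation}
\label{eq:ehrhard}
\Phi^{-1}\big(g(\theta y+(1-\theta)z)\big)\ge\theta\,\Phi^{-1}(g(y))+(1-\theta)\,\Phi^{-1}(g(z)).
\end{equation}
In particular, each $I_t$ is an interval. The levels to be paired are those of the next lemma.

\begin{lem}
\label{lem:pairing}
Let $0<p\le\frac12$, $q=1-p$ and $0<c<1$. Then
$$p\,\Phi^{-1}(pc)+q\,\Phi^{-1}(1-qc)\ge\Phi^{-1}(p).$$
\end{lem}

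\begin{proof}[Proof that Lemma \ref{lem:pairing} implies Proposition \ref{prop:sections}]
Let $h=\Psi^{-1}(p)$ and assume $|I_p|\le2h$. By Fubini's theorem, $\gamma_n(K)=\int g\,d\gamma_1=\int_0^1\gamma_1(I_t)\,dt$. Substituting $t=pc$ on $(0,p)$ and $t=1-qc$ on $(p,1)$ gives
\begin{equation}
\label{eq:layers}
\gamma_n(K)=\int_0^1\big(p\,\gamma_1(I_{pc})+q\,\gamma_1(I_{1-qc})\big)\,dc.
\end{equation}
We show that the integrand is at most $p$. Fix $c\in(0,1)$, and write $I=I_{pc}$ and $J=I_{1-qc}$, so that $J\subset I$.

If $J$ is empty, the integrand is $p\,\gamma_1(I)\le p$.

Otherwise both intervals are non-empty. For $y\in I$ and $z\in J$, inequality \eqref{eq:ehrhard} and Lemma \ref{lem:pairing} give
$$\Phi^{-1}(g(py+qz))>p\,\Phi^{-1}(pc)+q\,\Phi^{-1}(1-qc)\ge\Phi^{-1}(p).$$
Thus $pI+qJ\subset I_p$, and so $p|I|+q|J|\le|I_p|\le2h$. By \eqref{eq:interval} and the concavity of $\Psi$,
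\begin{equation}
\label{eq:pair}
p\,\gamma_1(I)+q\,\gamma_1(J)\le\Psi\Big(\frac{p|I|+q|J|}{2}\Big)\le\Psi(h)=p.
\end{equation}
Hence $\gamma_n(K)\le p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairing}]
Define $w\ge0$ and $s>0$ by $\Phi(-w)=p$ and $\Phi(-w-s)=pc$. Note that $\Phi(w)=q$. The function $\Phi$ is log-concave, because $\Phi(x)/\Phi'(x)=\int_0^\infty e^{xv-v^2/2}\,dv$ increases with $x$. So $\Phi(x-s)/\Phi(x)$ is non-decreasing in $x$, and
$$c=\frac{\Phi(-w-s)}{\Phi(-w)}\le\frac{\Phi(w-s)}{\Phi(w)}=\frac{1-\Phi(-w+s)}{q}.$$
This says that $\Phi^{-1}(1-qc)\ge-w+s$. As $q\ge p$, we conclude that
\[
p\,\Phi^{-1}(pc)+q\,\Phi^{-1}(1-qc)\ge p(-w-s)+q(-w+s)\ge-w.\qedhere
\]
\end{proof}

\section{Remarks}
\label{section:remarks}

\subsection{Strict inequalities}
The planar proposition of \cite{Sz24} has strict inequalities in its hypothesis and conclusion. The same pairing gives this form too: for $0<p\le\frac12$ and $h=\Psi^{-1}(p)$,
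\begin{equation}
\label{eq:strict}
|\{g\ge p\}|<2h\quad\Longrightarrow\quad\gamma_n(K)<p.
\end{equation}
Indeed, pick $y_0$ with $g(y_0)<p$, and let $g(y_0)/p<c<1$. The interval $I_{pc}$ omits $y_0$, so its measure is less than $1$. Also, $|I_p|<2h$ makes the last inequality in \eqref{eq:pair} strict. In both cases of the proof, the integrand of \eqref{eq:layers} is therefore less than $p$ for these $c$, which proves \eqref{eq:strict}.

Consequently $(*)$ also holds under the hypothesis $\gamma_n(K)\ge p$, as in \cite{BS97} for $p=\frac12$. To see this, note that $g$ is upper semicontinuous when $K$ is closed, by Fatou's lemma. By \eqref{eq:ehrhard} and \eqref{eq:strict}, $\{g\ge p\}$ is then a closed interval of length at least $2h$. It contains some $y_j$, and the induction runs as before. For $n=1$, the set $K$ is itself such an interval.

\subsection{The regime $p>\frac12$}
The assumption $p\le\frac12$ enters only through Lemma \ref{lem:pairing}, which for $p=\frac12$ is just the identity $\Phi^{-1}(c/2)+\Phi^{-1}(1-c/2)=0$. The restriction cannot be dropped from Proposition \ref{prop:sections}: for $p>\frac12$, thin planar cones are counterexamples \cite[\S5.1]{Sz24}. Our argument does not determine the best bound on $\alpha(B_2^n,K)$ in this regime, and the questions about it in \cite[\S5.4]{Sz24} are not settled here.

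\begin{thebibliography}{9}

\bibitem{Ban98}
W.~Banaszczyk, \emph{Balancing vectors and Gaussian measures of $n$-dimensional convex bodies}, Random Structures Algorithms \textbf{12} (1998), 351--360.

\bibitem{BS97}
W.~Banaszczyk and S.~J.~Szarek, \emph{Lattice coverings and Gaussian measures of $n$-dimensional convex bodies}, Discrete Comput. Geom. \textbf{17} (1997), 283--286.

\bibitem{Eh83}
A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983), 281--301.

\bibitem{HM53}
R.~Henstock and A.~M.~Macbeath, \emph{On the measure of sum-sets. I. The theorems of Brunn, Minkowski, and Lusternik}, Proc. London Math. Soc. (3) \textbf{3} (1953), 182--194.

\bibitem{LRR}
B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and lattices}, arXiv:2610.29238 (2026).

\bibitem{Sz24}
M.~Szusterman, \emph{The Gaussian measure of a convex body controls its maximal covering radius}, arXiv:2405.05954 (2024).

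\bibitem{Sz25}
M.~Szusterman, \emph{Monotonicity of the Gaussian measure under Banaszczyk transforms}, arXiv:2510.00842 (2025).

\end{thebibliography}

\end{document}
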